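\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}

\title[Convergence groups and hyperbolicity]{A short proof of the topological characterization of locally compact hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carette and Dreesen extended two theorems on convergence groups from discrete to locally compact groups. The first, due to Bowditch, says that a uniform convergence group on a perfect compactum is hyperbolic, with that compactum as its boundary. The second, due to Bowditch and Tukia, says that a convergence action on a perfect metrizable compactum is uniform exactly when all points are conical. We derive both extensions from one elementary inequality between angles, without annulus systems, crossratios or Floyd metrics. The method also removes the $\sigma$-compactness hypothesis from the characterization of transitive convergence groups.
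\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bowditch \cite{Bow98} proved in 1998 that a discrete group is hyperbolic as soon as it acts properly and cocompactly on the distinct triples of a perfect metrizable compactum. He and, independently, Tukia \cite{Tuk98} also showed that cocompactness can be tested one point at a time, by means of conical limit points.

Both statements make sense for locally compact groups. Such a group $G$ is \textbf{hyperbolic} if its Cayley graph with respect to some compact generating set is Gromov hyperbolic. The purpose of this paper is to give a short proof of the following theorem of Carette and Dreesen \cite[Theorem A]{CD14}.

\begin{alphtheorem}\label{thm:main}
Consider a continuous, $3$-proper action of a locally compact group $G$ on a perfect compactum $M$.
\begin{enumerate}
\item[(A$_1$)] If the action is $3$-cocompact, then $G$ is hyperbolic and $\partial G$ is $G$-equivariantly homeomorphic to $M$.
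\item[(A$_2$)] If $M$ is metrizable, then the action is $3$-cocompact if and only if all points of $M$ are conical limit points.
\end{enumerate}
\end{alphtheorem}

We regard $G$ as lying inside a compact space whose ``sphere at infinity'' is $M$, and we measure the angle $\angle_g(p,q)$ under which two points $p,q$ are seen from $g\in G$. The convergence property then says that \emph{a triangle with a long side $gh$ has a small angle at $g$ or at $h$}. Call $h$ a step from $g$ towards $p$ if $h$ is far from $g$ and $\angle_h(g,p)$ is not small. Two uses of the convergence property show that a step towards $p$ doubles a given lower bound for the angle between $p$ and any other point (Lemma~\ref{lem:step}). Iterating steps gives compact generation, thin triangles, and the passage from conical points to cocompactness.

\begin{notation}\label{not:standing}
A \textbf{compactum} is a non-empty compact Hausdorff space, and $M^{(3)}$ is the space of triples of distinct points of $M$. An action is \textbf{$3$-proper} if $\{g\in G\mid g\Theta\cap\Theta\neq\emptyset\}$ is relatively compact for each compact $\Theta\subset M^{(3)}$. It is \textbf{$3$-cocompact} if $M^{(3)}=G\Theta$ for some compact $\Theta$. A point $x\in M$ is a \textbf{conical limit point} if there are $b\neq c$ in $M$ and a sequence $(\gamma_n)$ in $G$ such that $\gamma_nx\to b$ and $\gamma_n\to c$ locally uniformly on $M\setminus\{x\}$.

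In Sections \ref{sec:tools}--\ref{sec:conical}, $G$ acts continuously and $3$-properly on a perfect compactum $M$, which is not assumed to be metrizable.
\end{notation}

\subsection{Earlier proofs}
The proof in \cite{CD14} follows \cite{Bow98}. An invariant system of annuli yields a crossratio. Approximation by trees turns the crossratio into a hyperbolic quasimetric on $M^{(3)}$, whose boundary is then identified with $M$. The two parts of the theorem require different annulus systems. The same machinery underlies the recent papers of Ding and Zalloum \cite{DZ26} and of Datta and Tomar \cite{DT26}.

The closest earlier argument is the proof of hyperbolicity for discrete groups in the appendix of Gerasimov and Potyagailo \cite{GP13}. It is short, but it rests on Gerasimov's Floyd map theorem \cite{Ger12}, which in turn uses attractor sums and Frink's metrization lemma. It also uses Karlsson's lemma \cite{Kar03}, and finite generation is supplied by \cite{GP15}. We borrow from \cite{GP13} the plan of deducing thin triangles from a visibility property of geodesics together with conicality. Here visibility is proved directly, by one induction (Proposition~\ref{prop:visibility}), and so is compact generation.

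Several other ingredients have classical sources. Compactifying a group inside a space of measures is an idea of Furstenberg \cite{Fur63}; it gives us a concrete substitute for the attractor sum of \cite{Ger12}. The statement about triangles above is a form of the Dynkin property (see \cite{Yam07}), written in the shape of Behrstock's inequality \cite{Beh06}. Iterating finitely many steps resembles Sullivan's coding of limit points \cite{Sul85}. Proposition~\ref{prop:uniform} plays the role of the Dirichlet domain argument of Beardon and Maskit \cite{BM74}.

We quote no result on convergence groups. Apart from general topology and measure theory, we only use the basic facts about hyperbolic spaces and $\partial G$ recalled in Section~\ref{sec:proofA1}.

\subsection{Transitive convergence groups}
The following is the first assertion of \cite[Theorem D]{CD14}, where $G$ is assumed to be $\sigma$-compact. The need for that assumption was left open there.

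\begin{alphtheorem}\label{thm:transitive}
A non-compact locally compact group $G$ which acts continuously, $3$-properly and transitively on an infinite compactum $M$ is hyperbolic, and $\partial G$ is $G$-equivariantly homeomorphic to $M$.
\end{alphtheorem}

The structural conclusions of \cite{CD14} on transitive and on sharply $3$-transitive actions follow from Theorems \ref{thm:main} and \ref{thm:transitive} by \cite[Theorem 8.1]{CCMT15}, exactly as in \cite{CD14}. We do not decide whether metrizability can be dropped from (A$_2$).

\subsection{Structure of the paper}
Section~\ref{sec:tools} introduces angles, steps and \emph{uniformly conical} actions. In Section~\ref{sec:ucg} we show that $3$-cocompact actions are uniformly conical, and that uniformly conical actions come from hyperbolic groups. This proves (A$_1$). Section~\ref{sec:conical} proves (A$_2$); it uses no hyperbolic geometry. Section~\ref{sec:transitive} contains the proof of Theorem~\ref{thm:transitive}.

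\section{The main tools}\label{sec:tools}

\subsection{Collapsing nets}
A net in $G$ is \textbf{wandering} if it eventually leaves each compact set. A net $(g_i)$ \textbf{collapses from $a$ to $b$}, where $a,b\in M$, if for all neighbourhoods $U$ of $a$ and $V$ of $b$ we eventually have $g_i(M\setminus U)\subset V$. Equivalently, $g_i\to b$ locally uniformly on $M\setminus\{a\}$. In that case $(g_i^{-1})$ collapses from $b$ to $a$.

The next lemma is well known \cite{Bow99}. We include a proof, which uses limits of graphs as in \cite{Ger09}.

\begin{lemma}\label{lem:collapse}
Every wandering net has a collapsing subnet.
\end{lemma}

\begin{proof}
Pass to a universal subnet $(g_i)$. Let $Z$ be the set of pairs $(x,y)\in M^2$ such that, for all neighbourhoods $U$ of $x$ and $V$ of $y$, the set $g_iU$ eventually meets $V$. It contains the pairs $(x,\lim g_ix)$ and $(\lim g_i^{-1}y,y)$, so it projects onto both factors.

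By $3$-properness, $Z$ does not contain three pairs with distinct first coordinates and distinct second coordinates. Hence finitely many horizontal and vertical lines cover $Z$. As $M$ is infinite and $Z$ projects onto both factors, some line $M\times\{b\}$ and some line $\{a\}\times M$ each contain infinitely many points of $Z$. A pair of $Z$ off these two lines would form a forbidden triple with a suitable point of each line. So $Z$ lies in their union.

Let $U\ni a$ and $V\ni b$ be open. The compact set $(M\setminus U)\times(M\setminus V)$ misses $Z$. By universality, it is covered by finitely many open sets $U'\times V'$ with $g_iU'\cap V'=\emptyset$ eventually. Thus $g_i(M\setminus U)\subset V$ eventually.
\end{proof}

\subsection{A compactification}
The group $G$ acts continuously on the weak$^*$ compact space $\Prob(M)$ of Radon probability measures. We identify $M$ with the set of Dirac masses.

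Fix $o\in\Prob(M)$ without atoms. Such a measure exists because $M$ is perfect. Indeed, choose closed sets $A_w$ with non-empty interior, indexed by finite binary words, so that $A_{w0}$ and $A_{w1}$ are disjoint subsets of $A_w$. Pick a point in each $A_w$, and average the Dirac masses at the $2^n$ points with $|w|=n$. Any cluster point of these averages gives mass $2^{-|w|}$ to each $A_w$, and so has no atom. We put
\[ P=Go\sqcup M\subset \Prob(M). \]

\begin{lemma}\label{lem:P}
If $(g_i)$ collapses from $a$ to $b$ and $p_i\to p$ in $P$ with $p\neq a$, then $g_ip_i\to b$. The space $P$ is a compactum, and it is metrizable if $M$ is.
\end{lemma}

\begin{proof}
The measure $p$ gives no mass to $a$. Given $\varepsilon>0$, choose a closed neighbourhood $U$ of $a$ with $p(U)<\varepsilon$. Eventually $p_i(U)<\varepsilon$, so $g_ip_i$ eventually gives mass more than $1-\varepsilon$ to any given open neighbourhood of $b$. Hence $g_ip_i\to b$.

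In particular $g_io\to b$. By Lemma~\ref{lem:collapse}, every net in $G$ therefore has a subnet along which $g_io$ converges either in $Go$ or to a point of $M$. So $P$ is compact. Finally, $\Prob(M)$ is metrizable when $M$ is.
\end{proof}

From now on we write $g$ for $go$ whenever a group element is used as a point of $P$. With this convention, a net in $G$ is wandering if and only if all its cluster points in $P$ lie in $M$.

\subsection{Angles}
An \textbf{angle} is any continuous pseudometric $\angle$ on $P$. By Urysohn's lemma, each compact subset of $P^2$ missing the diagonal admits an angle which is at least $1$ on it. Given an angle, set
\[ \angle_g(p,q)=\angle(g^{-1}p,g^{-1}q)\qquad(g\in G,\ p,q\in P). \]
This is a pseudometric in $(p,q)$, it is continuous in $(g,p,q)$, and $\angle_{fg}(fp,fq)=\angle_g(p,q)$. Fix an angle for the rest of this section.

\begin{lemma}\label{lem:limit}
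Let $(h_i)$ be wandering and let $p_i\to p$ in $P$. If $\angle_{h_i}(1,p_i)\geq\theta>0$ for all $i$, then $p\in M$ and $h_i\to p$.
\end{lemma}

\begin{proof}
Every subnet has a further subnet collapsing from some $a$ to some $b$. Along it, $h_i\to b$ and $h_i^{-1}\to a$. If $p\neq b$, then also $h_i^{-1}p_i\to a$, so that $\angle_{h_i}(1,p_i)\to0$. Hence $p=b$.
\end{proof}

\begin{corollary}\label{cor:angles}
Let $\eta>0$.
\begin{enumerate}
\item[(a)] For compact $C\subset G$, we have $\angle_h(g,gs)<\eta$ for all $s\in C$ whenever $g^{-1}h$ lies outside a suitable compact set.
\item[(b)] There is a compact set $K_\eta\ni 1$ such that, if $g^{-1}h\notin K_\eta$ and $p\in P$, then
\[ \angle_g(h,p)<\eta\quad\text{or}\quad\angle_h(g,p)<\eta. \]
\item[(c)] If $(h_i)$ is wandering and $\angle_{h_i}(1,x)\geq\eta$ for all $i$, then $h_i\to x$, and $\angle_{h_i}(1,y)\to0$ for every $y\neq x$.
\end{enumerate}
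\end{corollary}

\begin{proof}
We may take $g=1$. If (a) or (b) fails, the counterexamples give a wandering net $(h_i)$ and a convergent net $p_i\to p$ with $\angle_{h_i}(1,p_i)\geq\eta$. By Lemma~\ref{lem:limit}, $p\in M$ and $\angle(h_i,p_i)\to0$. The first conclusion is absurd in case (a), where $p\in Co$. The second is absurd in case (b). In (c), the lemma gives $h_i\to x$, and a subnet along which $\angle_{h_i}(1,y)$ stays away from $0$ would also converge to $y$.
\end{proof}

We fix the sets $K_\eta$. For $p\in P$ put
\[ \kappa(p)=\limsup_{h\to\infty}\angle_h(1,p)=\inf_{K\text{ compact}}\ \sup_{h\notin K}\angle_h(1,p), \]
with $\sup\emptyset=0$. By Corollary~\ref{cor:angles}(a), the value is unchanged if $1$ is replaced by any $g\in G$. Hence $\kappa$ is $G$-invariant, and it vanishes on $Go$.

\begin{defn}
The action is \textbf{uniformly conical} if $\inf_M\kappa>0$ for some angle.
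\end{defn}

\subsection{Steps and walks}
\begin{defn}
Let $\eta>0$, $g\in G$ and $p\in P$. An element $h\in G$ is an \textbf{$\eta$-step from $g$ towards $p$} if
\[ g^{-1}h\notin K_\eta\quad\text{and}\quad\angle_h(g,p)>5\eta. \]
An \textbf{$\eta$-walk towards $p$} is a finite or infinite sequence $h_0,h_1,\dots$ in which each $h_{j+1}$ is an $\eta$-step from $h_j$ towards $p$.
\end{defn}

Both notions are invariant under left translation. The following observation drives all later arguments.

\begin{lemma}\label{lem:step}
Let $h$ be an $\eta$-step from $g$ towards $p$. Then $\angle_g(h,p)<\eta$, and for all $q\in P$,
\[ \angle_g(p,q)\geq2\eta\quad\Longrightarrow\quad\angle_h(p,q)>4\eta. \]
\end{lemma}

\begin{proof}
Corollary~\ref{cor:angles}(b) gives $\angle_g(h,p)<\eta$. If $\angle_g(p,q)\geq2\eta$, it follows that $\angle_g(h,q)>\eta$. The same corollary now gives $\angle_h(g,q)<\eta$, whence $\angle_h(p,q)>5\eta-\eta$.
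\end{proof}

\begin{lemma}\label{lem:walk}
An $\eta$-walk $(h_j)$ towards $p$ satisfies $\angle_{h_j}(h_i,p)>4\eta$ for all $i<j$. If it is infinite, then it lies in no compact subset of $G$, and consequently $\kappa(p)\geq4\eta$.
\end{lemma}

\begin{proof}
The inequality holds for $j=i+1$ by definition. It passes from $j$ to $j+1$ by Lemma~\ref{lem:step} with $q=h_i$.

Suppose that the walk is infinite. Since $\angle_{h_j}(h_{j+1},p)<\eta$, we get
\[ \angle_{h_j}(h_i,h_{j+1})>3\eta\qquad(i<j). \]
If the walk lay in a compact set, it would have a cluster point in $G$. Taking $h_i$ and $h_{j+1}$ close to that point would make $\angle_f(h_i,h_{j+1})$ small, uniformly for $f$ in the compact set. This is a contradiction.
\end{proof}

\section{Uniform convergence groups are hyperbolic}\label{sec:ucg}

Part (A$_1$) is the conjunction of the next two statements.

\begin{prop}\label{prop:cocompact-conical}
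A $3$-cocompact action is uniformly conical.
\end{prop}

\begin{proof}
Let $M^{(3)}=G\Theta$ with $\Theta$ compact. Choose an angle for which the three entries of each triple in $\Theta$ are pairwise at least $1$ apart. Given $x\in M$, pick $y\in M\setminus\{x\}$ and a net $z_i\to x$ in $M\setminus\{x,y\}$. Choose $h_i$ with $h_i^{-1}(x,y,z_i)\in\Theta$.

As $\angle_{h_i}(x,z_i)\geq1$ and $z_i\to x$, no subnet of $(h_i)$ converges in $G$, so $(h_i)$ is wandering. Moreover $\angle_{h_i}(1,p_i)\geq\frac12$ for some $p_i\in\{x,z_i\}$. Lemma~\ref{lem:limit} gives $h_i\to x$, and then $\angle_{h_i}(1,y)\to0$. Since $\angle_{h_i}(x,y)\geq1$, we conclude that $\kappa(x)\geq1$.
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
If the action is uniformly conical, then $G$ is hyperbolic and $\partial G$ is $G$-equivariantly homeomorphic to $M$.
\end{theorem}

Until the end of this section, we fix an angle and $\eta>0$ such that $\kappa>5\eta$ on $M$. Steps and walks are $\eta$-steps and $\eta$-walks.

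\subsection{Compact generation}
\begin{lemma}\label{lem:setup}
\begin{enumerate}
\item[(a)] Each $x\in M$ is the limit of a wandering net $(h_i)$ with $\angle_{h_i}(1,x)>5\eta$.
\item[(b)] For distinct $x,y\in M$ there is $h\in G$ with $\angle_h(x,y)>4\eta$.
\item[(c)] There are a finite set $F\subset G$ and a compact set $C\subset G$ such that, for all $g\in G$ and $p\in P\setminus gCo$, some element of $gF$ is a step from $g$ towards $p$. Moreover $fo\in gCo$ if and only if $f\in gC$.
\item[(d)] The set $F\cup C$ generates $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) follow from $\kappa(x)>5\eta$ and Corollary~\ref{cor:angles}(c).

By (a), the open sets $\{p\in P\mid\angle_s(1,p)>5\eta\}$ with $s\notin K_\eta$ cover $M$. Let $F$ index a finite subcover, with union $W$. The set $C=\{g\in G\mid go\notin W\}$ is closed and contains no wandering net, so it is compact. As $P\setminus W=Co$, this proves (c) for $g=1$, and hence for all $g$.

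Given $f\in G$, walk from $1$ towards $f$, using the steps provided by (c) for as long as possible. Since $\kappa(f)=0$, Lemma~\ref{lem:walk} forces the walk to stop. It stops at some $h\in\langle F\rangle$ with $f\in hC$, which proves (d).
\end{proof}

Let $S$ be a compact symmetric neighbourhood of $1$ containing $F\cup C$, and let $d$ be the metric of the corresponding Cayley graph. A subset of $G$ is $d$-bounded if and only if it is relatively compact. We write $|g|=d(1,g)$ and
\[ (p\,|\,q)=\tfrac12\bigl(|p|+|q|-d(p,q)\bigr). \]

\subsection{Geodesics seen under a large angle}
\begin{prop}\label{prop:visibility}
There is $R$ with the following property. If $f,p,q\in G$ and $\angle_f(p,q)>4\eta$, then every geodesic from $p$ to $q$ passes within distance $R$ of $f$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:angles}(a) there is $R_0\geq1$ such that, for $f,u,v\in G$,
\begin{equation}\label{eq:small}
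d(f,u)\geq R_0\ \text{ and }\ d(u,v)\leq3\quad\Longrightarrow\quad\angle_f(u,v)<2\eta.
\end{equation}
We show that $R=3R_0+3$ works. Translate so that $f=1$. Let $p_0$ be a vertex of the geodesic nearest to $1$, and suppose that $r=|p_0|>R$. After exchanging $p$ and $q$ if necessary, $\angle_1(p_0,q)>2\eta$. Let $p_0,p_1,\dots,p_n=q$ be the vertices of the geodesic from $p_0$ to $q$. We have $|p_k|\geq r$ and $|p_k|\geq k-r$, so
\begin{equation}\label{eq:far}
|p_k|\geq\tfrac13(k+r)>\tfrac{k}{3}+R_0+1.
\end{equation}

We claim that for every $j\geq0$ we have $3j\leq n$, and there is $f_j\in G$ with
\[ |f_j|\leq j\quad\text{and}\quad\angle_{f_j}(p_{3j},q)>2\eta. \]
For $j=0$ take $f_0=1$. Given $f_j$, inequality \eqref{eq:far} yields $d(f_j,p_{3j})>R_0+1$, so $p_{3j}\notin f_jC$. There is thus a step $f_{j+1}\in f_jF$ from $f_j$ towards $p_{3j}$. It satisfies $|f_{j+1}|\leq j+1$ and $d(f_{j+1},p_{3j})\geq R_0$, and Lemma~\ref{lem:step} gives
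\[ \angle_{f_{j+1}}(p_{3j},q)>4\eta. \]
By \eqref{eq:small}, this forces $d(p_{3j},q)>3$, so $3j+3\leq n$. By \eqref{eq:small} again, $\angle_{f_{j+1}}(p_{3j+3},q)>2\eta$. This proves the claim, which is absurd for $j>n/3$.
\end{proof}

\begin{corollary}\label{cor:product}
Let $(p_i)$ and $(q_i)$ be nets in $G$ which converge to points $x$ and $y$ of $M$.
\begin{enumerate}
\item[(a)] If $x\neq y$, then eventually all geodesics from $p_i$ to $q_i$ meet a fixed ball. In particular $(p_i\,|\,q_i)$ is eventually bounded.
\item[(b)] If $x=y$, then $(p_i\,|\,q_i)\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $h$ as in Lemma~\ref{lem:setup}(b). Eventually $\angle_h(p_i,q_i)>4\eta$, so the geodesics pass within $R$ of $h$.

For (b), Lemma~\ref{lem:setup}(a) provides $h$ with $|h|$ as large as we wish and $\angle_h(1,x)>5\eta$. Eventually $\angle_h(1,p_i)$ and $\angle_h(1,q_i)$ both exceed $4\eta$. Proposition~\ref{prop:visibility} then gives
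\[ |p_i|\geq|h|+d(h,p_i)-2R\quad\text{and}\quad|q_i|\geq|h|+d(h,q_i)-2R. \]
Adding these, we get $(p_i\,|\,q_i)\geq|h|-2R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyperbolic}}\label{sec:proofA1}
Suppose that the Cayley graph is not hyperbolic. For each $n$ there is then a geodesic triangle with corners $p_n,q_n,r_n\in G$ and a vertex on $[p_n,q_n]$ at distance at least $n$ from the other two sides. Translate this vertex to $1$. The three sequences of corners are wandering, so along a subnet they converge to points $x,y,z\in M$. Corollary~\ref{cor:product}(a), applied to the sides through $r_n$, gives $x=z=y$. By (b), $(p_n\,|\,q_n)\to\infty$ along the subnet. But $(p_n\,|\,q_n)=0$. Hence $G$ is hyperbolic.

We recall the definition of $\partial G$. Every compactly generated locally compact group acts continuously, properly, cocompactly and isometrically on a proper geodesic space $X$ \cite[Proposition 2.1]{CCMT15}. An orbit map $g\mapsto gx_0$ is a quasi-isometry, so in our case $X$ is hyperbolic, and $\partial G$ is by definition $\partial X$. The space $X\cup\partial X$ is a compactum on which $G$ acts, and every point of $\partial X$ is a limit of points of $Gx_0$. If $p_ix_0\to\xi$ and $q_ix_0\to\zeta$ with $\xi,\zeta\in\partial X$, then $\xi=\zeta$ if and only if $(p_i\,|\,q_i)\to\infty$; see \cite[Chapter III.H]{BH99}.

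Let $\mathcal R$ be the set of points of $\partial X\times M$ in the closure of $\{(gx_0,go)\mid g\in G\}$. It is compact and $G$-invariant. Each point of $\partial X$, and each point of $M$, is the limit of a wandering net, and each wandering net has a subnet converging in both $\partial X$ and $M$. So $\mathcal R$ projects onto both factors. Let $(\xi,x)$ and $(\zeta,y)$ be points of $\mathcal R$, approached by nets $(p_i)$ and $(q_i)$ over a common index set. By Corollary~\ref{cor:product},
\[ \xi=\zeta\iff(p_i\,|\,q_i)\to\infty\iff x=y. \]
Thus both projections are equivariant continuous bijections between compacta. They are therefore homeomorphisms, and $\partial G\cong\mathcal R\cong M$. \qed

\section{From conical limit points to $3$-cocompactness}\label{sec:conical}

\subsection{Uniformly conical actions}
We first prove the converse of Proposition~\ref{prop:cocompact-conical}.

\begin{prop}\label{prop:conical-cocompact}
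A uniformly conical action is $3$-cocompact.
\end{prop}

\begin{proof}
Take $\eta$ and $F$ as in Lemma~\ref{lem:setup}. Let $\Theta\subset M^3$ consist of the triples in which any two entries $u,v$ satisfy $\angle_s(u,v)\geq2\eta$ for some $s\in F\cup\{1\}$. This is a compact subset of $M^{(3)}$, invariant under permutations of the entries.

Let $(x,y,z)\in M^{(3)}$. By Lemma~\ref{lem:setup}(b) we may assume, after translating, that $\angle_1(x,z)>4\eta$. If the triple is not in $\Theta$, we may also assume that $\angle_1(x,y)\leq2\eta$, by exchanging $x$ and $z$ if necessary. Lemma~\ref{lem:setup}(c) gives an infinite walk $1=h_0,h_1,\dots$ towards $x$ with $h_{j+1}\in h_jF$. By Lemma~\ref{lem:step}, $\angle_{h_j}(x,z)>4\eta$ for all $j$.

By Lemma~\ref{lem:walk} and Corollary~\ref{cor:angles}(c), some $h_j$ has $\angle_{h_j}(1,x)>4\eta$ and $\angle_{h_j}(1,y)<\eta$. So there is an index $k$ with
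\[ \angle_{h_k}(x,y)\leq2\eta<\angle_{h_{k+1}}(x,y). \]
The first inequality gives $\angle_{h_k}(y,z)>2\eta$. Together with the second, this shows that $h_k^{-1}(x,y,z)\in\Theta$.
\end{proof}

\subsection{Pointwise positivity is uniform}
\begin{prop}\label{prop:uniform}
For any angle, if $\inf_M\kappa=0$, then $\kappa$ vanishes at some point of $M$.
\end{prop}

\begin{proof}
Put $\eta_n=2^{-n}$ and $K_n=K_{\eta_n}$. Consider the compact set
\[ Y_n=\{x\in M\mid\angle_h(1,x)\leq5\eta_n\text{ for all }h\notin K_n\}. \]
It consists of the points towards which there is no $\eta_n$-step from $1$, and $\kappa\leq5\eta_n$ on it. If an $\eta_n$-walk towards $x$ ends at $h$ and cannot be extended, then $h^{-1}x\in Y_n$.

Choose $x\in M$ with $\kappa(x)<4\eta_n$. By Lemma~\ref{lem:walk}, there is no infinite $\eta_n$-walk towards $x$. Hence $Y_n\neq\emptyset$.

Next let $x\in Y_{n+1}$. Along an $\eta_n$-walk from $1$ towards $x$ we have $\angle_{h_j}(1,x)>4\eta_n>5\eta_{n+1}$ for $j\geq1$. So the walk stays in $K_{n+1}$, and it is finite by Lemma~\ref{lem:walk}. Extending it as far as possible shows that
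\[ Y_{n+1}\subset K_{n+1}Y_n. \]

For each $N$, the sequences $(x_n)\in\prod_{n\geq0}Y_n$ with $x_{n+1}\in K_{n+1}x_n$ for all $n<N$ form a closed set. It is non-empty, since we can choose $x_N$ first and work downwards. By compactness, one sequence satisfies all these conditions. Its terms lie in a single orbit, so $\kappa(x_0)=\kappa(x_n)\leq5\eta_n$ for every $n$.
\end{proof}

\subsection{Proof of (A$_2$)}
Assume now that $M$, and hence $P$, is metrizable. It remains to express the definition of a conical limit point in terms of $\kappa$.

\begin{lemma}\label{lem:conical}
Let the angle be a metric inducing the topology of $P$. Then $x\in M$ is a conical limit point if and only if $\kappa(x)>0$.
\end{lemma}

\begin{proof}
Let $\gamma_n,b,c$ be as in Notation~\ref{not:standing}. Then $(\gamma_n)$ collapses from $x$ to $c$, so $\gamma_n\to c$ in $P$ and $(\gamma_n)$ is wandering. As $\angle_{\gamma_n^{-1}}(1,x)=\angle(\gamma_n,\gamma_nx)\to\angle(c,b)$, we get $\kappa(x)>0$.

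Conversely, let $\kappa(x)>\theta>0$. Choose $\gamma_n\in G$ within $1/n$ of $M$ in $P$, with $\angle(\gamma_n,\gamma_nx)>\theta$. This sequence is wandering. After passing to a subsequence, $\gamma_n\to c$ and $\gamma_nx\to b$, where $b\neq c$ are points of $M$. By Lemma~\ref{lem:limit}, $\gamma_n^{-1}\to x$. The same lemma then shows that $\angle(\gamma_n,\gamma_ny_n)\to0$ whenever $y_n\to y\neq x$ along a subsequence. Hence $\gamma_n\to c$ locally uniformly on $M\setminus\{x\}$.
\end{proof}

If the action is $3$-cocompact, then $\kappa>0$ on $M$ for some angle, by Proposition~\ref{prop:cocompact-conical}. Adding a compatible metric to this angle gives a compatible metric and does not decrease $\kappa$. So all points of $M$ are conical by Lemma~\ref{lem:conical}.

Conversely, if all points are conical, then $\kappa>0$ on $M$ for a compatible metric. The action is uniformly conical by Proposition~\ref{prop:uniform}, and $3$-cocompact by Proposition~\ref{prop:conical-cocompact}. This completes the proof of Theorem~\ref{thm:main}. \qed

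\section{Transitive convergence groups}\label{sec:transitive}

As in \cite{CD14}, the point is to find one conical point by a ping-pong argument. The invariance of $\kappa$ then makes metrizability unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
Being infinite, compact and homogeneous, $M$ is perfect. By Theorem~\ref{thm:hyperbolic} and transitivity, it suffices to find an angle and one point $x\in M$ with $\kappa(x)>0$.

Since $G$ is not compact, some net $(g_i)$ collapses from a point $a$ to a point $b$. Multiplying it on the left by a fixed element, we arrange that $a\neq b$. Choose disjoint closed neighbourhoods $U$ of $a$ and $V$ of $b$ in $P$, neither containing $o$, and an angle which is at least $1$ on $U\times V$. By Lemma~\ref{lem:P}, some $g=g_i$ satisfies $g(P\setminus U)\subset V$, and therefore also $g^{-1}(P\setminus V)\subset U$. It follows that $g^no\in V$ and $g^{-n}o\in U$ for all $n\geq1$.

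The non-empty compact sets $g^n(V\cap M)$ are nested, so they have a common point $x$. For all $n\geq1$,
\[ \angle_{g^n}(1,x)=\angle(g^{-n}o,g^{-n}x)\geq1. \]
If the positive powers of $g$ lay in a compact set, they would come arbitrarily close to $1$, and $o$ would belong to $V$. Hence they lie in no compact set, and $\kappa(x)\geq1$.
\end{proof}

\end{document}
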